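# Infinitely many bound states at fixed harmonic resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousso proposed a precise form of the Bekenstein bound in discretized light-cone quantization: a field theory should have at most $\exp(2\pi^2K)$ bound states at harmonic resolution $K$. We show that this fails in weakly coupled four-dimensional theories with two or three fields. A stable, renormalizable theory of two scalars has infinitely many bound states at every $K\ge2$. Violations persist when all fields are massive. In scalar electrodynamics with a photon mass of $10^{-3}$ eV, hydrogen alone exceeds the bound at $K=2$. These examples use the force carried by constrained zero modes. We also give a massive Yukawa theory, with twisted boundary conditions and no zero modes, that has infinitely many bound states at $K=1$. Hence no function of $K$ alone bounds the number of bound states, even for a fixed number of species.

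## 1. Introduction

The Bekenstein bound [1] limits the entropy of a system by the product of its energy and size. The size of a quantum state is hard to define. Bousso [2] avoided this difficulty by compactifying a null direction, so that energy and size combine into one integer, the harmonic resolution $K$ of discretized light-cone quantization (DLCQ). He conjectured that the number of bound states in a realistic field theory obeys

$$\log\mathcal N(K)\le 2\pi^2K. \tag{1.1}$$

He noted one exception, a Lagrangian with more than $e^{2\pi^2}\approx4\times10^8$ species. Marolf and Roiban [3] pursued this species problem in gauge theories with many flavors. Later work produced theorems about relative entropy [4–7]. These do not count bound states and do not decide (1.1).

The closest results are recent and concern matrix quantum mechanics. The $SU(2)$ matrix model, which is conjectured to describe M-theory at $K=2$ [8], has infinitely many normalizable eigenstates [9]. So do systems of one or two D0-branes with D4-branes [10]. Those towers extend to infinite energy, and the models are not four-dimensional Lagrangian field theories. To our knowledge, (1.1) has remained open for such theories with few fields.

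We disprove it in that setting. Our towers lie below the first breakup threshold, so their masses are bounded. The method, explained in Sec. 2, is to choose charges for which the DLCQ Hamiltonian reduces without truncation to a few-body problem in the transverse plane.

In Sec. 3 we study one complex and one massless real scalar. The zero mode of the real field attracts any two clusters of particles with an inverse-square potential. We prove that, at arbitrarily weak coupling,

$$\mathcal N(K)=\infty\qquad\text{for every }K\ge2. \tag{1.2}$$

In Sec. 4 we give all fields a mass. For any $K_0$, the scalar theory still violates (1.1) at all $2\le K\le K_0$ if its lighter mass is small enough. In scalar electrodynamics with a small photon mass $\mu$, we find

$$\mathcal N(2)\ge10^{-3}\,\alpha\,\bar m^2/\mu^2, \tag{1.3}$$

where $\bar m^2$ is the sum of the squared masses of the two constituents.

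One might suspect the zero modes, whose treatment is controversial [11]. In Sec. 5 we remove them by twisting the boundary conditions, and prove that a theory of three massive fields has

$$\mathcal N(1)=\infty. \tag{1.4}$$

The mechanism there is the super Efimov effect of nonrelativistic physics [12–14]. Sec. 6 discusses the scope of these results.

## 2. Defining the count

### 2.1 Conventions

We use the metric $2dx^+dx^--dx_\perp^2$ and identify $x^-\sim x^-+L$. With $p=2\pi/L$, the longitudinal momentum is $P_-=Kp$. The Hamiltonian is $P_+$, and at zero transverse momentum the invariant mass is $M^2=2P_-P_+$.

As in [2], $\mathcal N(K)$ counts normalizable eigenstates after the motion of the center of mass is removed. We will count only isolated eigenvalues below the continuum with the same conserved charges. Such states are stable for the same reason as the ground state of hydrogen.

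We use the canonical DLCQ Hamiltonian [15,16]. Modes with zero longitudinal momentum are constrained, and are eliminated through their field equations. Ref. [2] likewise integrates them out and allows for the potentials this produces. In four dimensions one also needs a transverse ultraviolet cutoff, which we keep finite, and an operator ordering, which we now specify.

### 2.2 Sectors of maximal charge

Suppose there is a conserved charge $Q$ such that every quantum has $K-Q\ge0$. Call a mode *minimal* if its quanta have $K-Q=0$. States with $K=Q$ contain only minimal quanta.

We order the Hamiltonian so that the annihilation operators of nonminimal modes stand on the right. A term containing one of them annihilates every state with $K=Q$. A term containing nonminimal creation operators but no such annihilation operator would raise $K-Q$, so it cannot occur. The Hamiltonian of the sector is therefore obtained exactly by deleting all nonminimal modes.

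The symmetry generated by $K-Q$ fixes the minimal modes and rotates the zero mode of any charged field. Such a zero mode therefore vanishes in the solution of the constraints that respects this symmetry. Only neutral zero modes remain. The result is a null reduction of the theory, of the kind studied in [17].

## 3. Infinitely many bound states at every $K$

### 3.1 The Hamiltonian

Consider periodic fields $\psi$ (complex) and $\chi$ (real), with canonical kinetic terms and potential

$$m^2|\psi|^2+\tfrac12\mu^2\chi^2-g\chi|\psi|^2+\tfrac14\lambda\chi^4+\tfrac12\kappa|\psi|^4. \tag{3.1}$$

We take $g,\lambda,\kappa>0$ and $g^4<8\kappa\lambda m^4$. Minimizing over $|\psi|^2$ shows that the origin is then the unique minimum. The couplings $g/m$, $\lambda$ and $\kappa$ may be arbitrarily small.

Let $Q$ be the number of $\psi$ particles minus antiparticles. The minimal quanta are $\psi$ particles with one unit of longitudinal momentum. Following Sec. 2.2, we set

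$$\psi=\frac{a(x)\,e^{-ipx^-}}{\sqrt{4\pi}},\qquad \chi=\varphi(x),\qquad x\in\mathbb R^2,$$

with $[a(x),a^\dagger(x')]=\delta^2(x-x')$. Writing $\rho=a^\dagger a$, we obtain

$$2pP_+=\int\Big(\nabla a^\dagger\!\cdot\nabla a+m^2\rho-g\varphi\rho+\frac{\kappa}{8\pi}:\!\rho^2\!:\Big)+\mathcal E[\varphi], \tag{3.2}$$

$$\mathcal E[\varphi]=4\pi\int\Big(\tfrac12|\nabla\varphi|^2+\tfrac12\mu^2\varphi^2+\tfrac14\lambda\varphi^4\Big).$$

For the cutoff, we smear $\rho$ in the interactions with a smooth radial function $\eta\ge0$ of unit integral, supported in a disk of radius $b$. Both $\eta$ and $b$ are arbitrary.

The operators $\rho(x)$ commute. We can therefore solve the constraint separately for each configuration $X=\{x_1,\dots,x_K\}$ of the particles. It reads

$$-\Delta\varphi+\mu^2\varphi+\lambda\varphi^3=\frac{J_X}{4\pi},\qquad J_X(x)=g\sum_j\eta(x-x_j). \tag{3.3}$$

Substituting the solution into (3.2) gives $M^2=K(Km^2+h_K)$, where

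$$h_K=-\sum_j\Delta_j+W(X)+\frac{\kappa}{4\pi}\sum_{i<j}(\eta*\eta)(x_i-x_j), \tag{3.4}$$

$$W(X)=\min_\varphi\Big(\mathcal E[\varphi]-\int J_X\varphi\Big).$$

This operator acts on symmetric functions of the relative positions. Its last term vanishes for separations above $2b$.

We will prove the following statement, which implies (1.2).

*For $\mu=0$ and every $K\ge2$, the operator $h_K$ has infinitely many eigenvalues below its continuum.*

### 3.2 The force between clusters

For a source $J\ge0$, let $\varphi_J$ minimize $\mathcal E[\varphi]-\int J\varphi$ among functions of finite $\mathcal E$. The functional is strictly convex and coercive, so the minimizer exists and is unique.

Subsolutions of (3.3) lie below supersolutions. To see this, subtract the two inequalities and integrate against the positive part of the difference. Hence $\varphi_J$ is nonnegative and increases with $J$. The sum of two nonnegative solutions is a supersolution for the summed source, so

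$$\varphi_{J+J'}\le\varphi_J+\varphi_{J'}. \tag{3.5}$$

Let $\varphi_1$ be the field of one particle at the origin. It is smooth and radial, and strictly positive by the strong maximum principle. For each particle $i$ of a configuration $X$,

$$\varphi_1(x-x_i)\le\varphi_X(x)\le\sum_j\varphi_1(x-x_j). \tag{3.6}$$

We need bounds in both directions on the interaction between two clusters,

$$U(X,Y)=W(X\cup Y)-W(X)-W(Y).$$

For the lower bound, switch on the source of $Y$ gradually. The minimum energy for the source $J_X+tJ_Y$ is concave in $t$, with derivative $-\int J_Y\varphi_{J_X+tJ_Y}$. Apply (3.5) and integrate over $0\le t\le1$. The term $\varphi_{tJ_Y}$ reproduces $W(Y)$, leaving

$$U(X,Y)\ge-\int J_Y\varphi_X\ge-g\sum_{i\in X,\,j\in Y}(\eta*\varphi_1)(x_i-x_j). \tag{3.7}$$

Since $\varphi_1\in L^4$, the function $\eta*\varphi_1$ is bounded and vanishes at infinity. Together with $W\le0$, this also shows that $W$ is bounded at fixed $K$.

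For the upper bound, let $\varphi_>$ and $\varphi_<$ be the pointwise maximum and minimum of $\varphi_X$ and $\varphi_Y$. They obey

$$\mathcal E[\varphi_>]+\mathcal E[\varphi_<]=\mathcal E[\varphi_X]+\mathcal E[\varphi_Y].$$

Use $\varphi_>$ as a trial field for $X\cup Y$. The sources are nonnegative, so $\int(J_X+J_Y)\varphi_>\ge\int J_X\varphi_X+\int J_Y\varphi_Y$. It follows that

$$U(X,Y)\le-\mathcal E[\varphi_<]\le-\pi\lambda\int\varphi_<^4. \tag{3.8}$$

Now set $\mu=0$. To find how slowly $\varphi_1$ decays, consider the decreasing function

$$\varphi_*(r)=\frac{h}{\sqrt\lambda\,r},\qquad h=\big(1+\sqrt{r_1/r}\,\big)^{-1/2}.$$

With $z=1-h^2$, differentiation gives

$$\Delta\varphi_*-\lambda\varphi_*^3=\frac{hz}{\sqrt\lambda\,r^3}\Big(\frac38+\frac{3z}{16}\Big)>0.$$

Thus $\varphi_*$ is a subsolution outside the source. Choose $r_1$ so large that $\varphi_*(b)\le\varphi_1(b)$. Then $\varphi_1\ge\varphi_*$ for all $r\ge b$.

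Pick any $x_i\in X$ and $x_j\in Y$, a distance $d$ apart. By (3.6), outside the two disks of radius $b$ around these points,

$$\varphi_<(x)\ge\varphi_*\big(\max(|x-x_i|,|x-x_j|)\big).$$

The argument of $\varphi_*$ is at least $d/2$, and

$$\int\frac{d^2x}{\max(|x-x_i|,|x-x_j|)^4}=\frac{2\pi}{d^2}.$$

The two disks contribute only $O(d^{-4})$ to this integral. We conclude that

$$U(X,Y)\le-\frac{2\pi^2-o(1)}{\lambda d^2}\qquad(d\to\infty), \tag{3.9}$$

uniformly in the positions of all other particles. The coefficient depends on neither $g$ nor the cutoff. A similar loss of memory of the sources occurs between distant atoms in Thomas–Fermi theory [18].

### 3.3 The threshold

Let $E_n$ be the bottom of the spectrum of $h_n$, with no permutation symmetry imposed. For $n=1$ it is just the one-particle value of $W$. Define

$$\Sigma_K=\min_{0<n<K}(E_n+E_{K-n}).$$

We claim that for any $\mu\ge0$, the spectrum of $h_K$ below $\Sigma_K$ is discrete.

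The argument is the standard localization proof for many-body operators [19]. On the space of relative positions $\xi$, there is a smooth partition of unity $\sum_Cj_C^2=1$, labeled by the splittings $C$ into two clusters. For $|\xi|>1$ the $j_C$ are homogeneous of degree zero, and on the support of $j_C$ the two clusters are separated by at least a fixed multiple of $|\xi|$. We have

$$h_K=\sum_Cj_Ch_Kj_C-\sum_C|\nabla j_C|^2.$$

In each term of the first sum, the internal energies of the clusters add up to at least $\Sigma_K$. Their relative kinetic energy and contact interaction are nonnegative. By (3.7), the negative part of the remaining interaction tends to zero as $|\xi|\to\infty$. The last sum is $O(|\xi|^{-2})$.

Hence $h_K\ge\Sigma_K-\epsilon(\xi)$, for a bounded function $\epsilon$ that vanishes at infinity. This excludes essential spectrum below $\Sigma_K$.

### 3.4 The tower

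We proceed by induction on $K$, as in Zhislin's theorem for atoms [20]. Suppose that $h_n$ has a normalizable ground state for each $n<K$, which is trivial for $n=1$. Such a ground state is unique and positive, hence symmetric. Choose $n_1+n_2=K$ attaining $\Sigma_K$, with ground states $\Phi_1$ and $\Phi_2$.

Let $\zeta$ be a smooth symmetric function of the internal coordinates of a cluster. We take it to equal one near the origin, and to vanish unless all particles lie within $1/10$ of their center of mass. Put $\zeta_s(\xi)=\zeta(\xi/s)$. Integration by parts gives

$$\langle\zeta_s\Phi_i,(h_{n_i}-E_{n_i})\zeta_s\Phi_i\rangle=\int|\nabla\zeta_s|^2\Phi_i^2=o(s^{-2}). \tag{3.10}$$

The last step holds because $\nabla\zeta_s=O(1/s)$ is supported where $|\xi|$ is of order $s$, and $\Phi_i$ is square integrable.

Let $\Phi_{i,s}$ be the normalized truncated state, and let $R$ be the vector between the two centers of mass. Consider

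$$\Psi=\Phi_{1,s}\,\Phi_{2,s}\,F(\tau),\qquad\tau=\log(|R|/s),$$

with $F$ supported in $0\le\tau\le\ell$.

On the support of $\Psi$, particles in different clusters are between $0.8s$ and $1.2|R|$ apart. For large $s$, their contact interaction vanishes, and (3.9) gives $U\le-\pi^2/(\lambda R^2)$. The relative kinetic operator is $-(1/n_1+1/n_2)\Delta_R$, whose coefficient is at most $2$. Since $\|\Psi\|^2=O(s^2)$ at fixed $F$, the error (3.10) contributes $o(1)$. Therefore

$$\langle\Psi,(h_K-\Sigma_K)\Psi\rangle\le2\pi\int_0^\ell d\tau\Big(2|F'|^2-\frac{\pi^2}{\lambda}|F|^2\Big)+o(1). \tag{3.11}$$

Given $N$, choose $\ell>N\sqrt{2\lambda}$. The integral is then negative definite on the span of $\sin(j\pi\tau/\ell)$, $j=1,\dots,N$. For large $s$, so is the left side of (3.11).

It remains to impose Bose symmetry. Particles within a cluster are at most $0.2s$ apart, so different partitions of the particles give trial functions with disjoint supports. If $n_1=n_2$, we take identical cluster states, and $\Psi$ is already symmetric under their exchange. Symmetrization therefore leaves the expectation value in a normalized state unchanged.

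By Sec. 3.3 and the min-max principle, $h_K$ has at least $N$ bosonic eigenvalues below $\Sigma_K$. In particular it has a ground state, which completes the induction. Since $N$ was arbitrary, (1.2) follows.

These states need not be tachyonic. The potential (3.1) remains nonnegative if $m^2$ is lowered to $g^2/\sqrt{8\kappa\lambda}$. Evaluating it on the smeared density shows that $M^2>0$ for all $K$ whenever $m^2>g^2/\sqrt{8\kappa\lambda}+(\kappa/8\pi)\int\eta^2$.

## 4. Theories with a mass gap

### 4.1 A light scalar

The point $\mu=0$ is tuned, but the violation does not require it.

*Given $N$ and $K_0$, there is a $\mu_0>0$ such that the theory (3.1) has $\mathcal N(K)\ge N$ for all $2\le K\le K_0$ and all $\mu<\mu_0$.*

Indeed, $W$ increases with $\mu$, so $\Sigma_K(\mu)\ge\Sigma_K(0)$. As $\mu\to0$, $W$ decreases pointwise to its massless value, because the massless minimizer can be approximated in energy by compactly supported fields.

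Fix the $N$-dimensional trial space of Sec. 3.4. By dominated convergence, $h_K$ stays below $\Sigma_K(0)$ on this space for small $\mu$. The claim follows from Sec. 3.3. Taking $N>e^{2\pi^2K_0}$ gives an open set of massive theories that violate (1.1) throughout $2\le K\le K_0$.

### 4.2 Electrodynamics

Now consider two complex scalars with charges $e_1=-e_2=e$ and bare masses $m_1,m_2$, coupled to a photon of mass $\mu$. Take one particle of each kind at $K=2$. This is a sector of maximal charge, with $Q$ the sum of the two particle numbers.

The particles interact through the photon zero modes, whose constraints were analyzed by Kalloniatis and Robertson [21]. In this sector they can be solved exactly. We do so classically and quantize the result.

Let $k_j=p-e_jA_-(x_j)$ and $\mathcal D=-\Delta+\mu^2$. In Feynman gauge, the Lagrangian for evolution in $x^+$ is

$$\sum_j\Big[\frac{k_j\dot x_j^2}{2}-\frac{m_j^2}{2k_j}-e_jA_+(x_j)+e_j\mathbf A(x_j)\cdot\dot x_j\Big]+L\int\Big[A_+\mathcal DA_--\tfrac12\mathbf A\cdot\mathcal D\mathbf A\Big]. \tag{4.1}$$

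We regulate the kernel of $\mathcal D^{-1}$ with a Pauli–Villars mass $\Lambda\ge100\mu$, replacing it by

$$G(r)=\frac{K_0(\mu r)-K_0(\Lambda r)}{2\pi}.$$

Here $K_0$ is the modified Bessel function. Varying $A_+$ and $\mathbf A$ gives

$$A_-(x)=\frac1L\sum_je_jG(|x-x_j|),\qquad\mathbf A(x)=\frac1L\sum_je_j\dot x_j\,G(|x-x_j|).$$

With $\alpha=e^2/4\pi$, define $\gamma(r)=2\alpha G(r)$. It obeys $0<\gamma\le\gamma_0=(\alpha/\pi)\log(\Lambda/\mu)$, and we assume $\gamma_0<1$. Then $k_1=k_2=p(1-\gamma_0+\gamma)$. After removing the center of mass, (4.1) becomes

$$\frac p4(1+2\gamma)\,\dot{\mathbf r}^2-\frac{m_1^2+m_2^2}{2p(1-\gamma_0+\gamma)},\qquad\mathbf r=x_1-x_2.$$

The squared masses of the isolated particles sum to $\bar m^2=(m_1^2+m_2^2)/(1-\gamma_0)$. The Hamiltonian is

$$2pP_+=-\nabla\cdot\frac{2}{1+2\gamma}\nabla+\bar m^2-\frac{\bar m^2\gamma}{1-\gamma_0+\gamma}+V'. \tag{4.2}$$

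The term $V'$ contains any quartic contact interaction, whose range is of order $1/\Lambda$. It also contains the multiples of $\Delta\gamma$ and $|\nabla\gamma|^2$ by which orderings of the kinetic term differ. It vanishes at infinity, so the continuum begins at $\bar m^2$.

Restrict to wave functions supported in the square $[0.1/\mu,\,0.7/\mu]^2$. There $V'=O(\alpha\mu^2)$. Also $\mu r<1$ and $K_0(1)>0.42$, so $\gamma\ge0.13\alpha$. On these functions,

$$2pP_+-\bar m^2\le-2\Delta-0.13\,\alpha\bar m^2+O(\alpha\mu^2).$$

On the $n^2$ Dirichlet modes with both mode numbers at most $n$, we have $-2\Delta\le110\,n^2\mu^2$. For $\mu\ll\sqrt\alpha\,\bar m$, the right side is therefore negative when $n$ is the first integer with $n^2\ge10^{-3}\alpha\bar m^2/\mu^2$. The min-max principle gives (1.3).

Take $\alpha=1/137$ and the masses of the electron and proton, so that $\bar m\approx938$ MeV. For $\mu=10^{-3}$ eV we find $\mathcal N(2)>6\times10^{18}$, whereas (1.1) allows $e^{4\pi^2}\approx1.4\times10^{17}$. For $\mu=10^{-18}$ eV, roughly the experimental upper limit, the count exceeds $10^{48}$. Even with a Planck-scale cutoff, $\gamma_0$ is then only about $1/4$.

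## 5. A counterexample without zero modes

### 5.1 The Hamiltonian

Take two Dirac fields $A,B$ and a complex scalar $C$ with a stabilizing quartic potential. Their masses are in the ratio

$$m_A:m_B:m_C=4:3:1,$$

so $A$ lies at the threshold for decay into $B$ and $C$. Couple them by a pseudoscalar Yukawa term. For $\Psi=(A,B)$, the mass and Yukawa terms are $-\Psi_R^\dagger\mathcal M\Psi_L+\text{h.c.}$, with

$$\mathcal M=\begin{pmatrix}m_A&y_0C\\-y_0C^*&m_B\end{pmatrix}.$$

The charge $Q=(4N_A+3N_B+N_C)/7$ is conserved. We twist the boundary conditions by $Q$, a device also used in [11]. The longitudinal momenta of $A,B,C$ then lie in $p(\theta+\mathbb Z)$, with $\theta=4/7,\,3/7,\,1/7$ respectively. No field has a zero mode. The minimal quanta are the particles with $k_A=4p/7$, $k_B=3p/7$ and $k_C=p/7$.

Let $\xi_\uparrow,\xi_\downarrow$ be the dynamical spinor components, and let $\mathsf q=-i(\partial_1+i\partial_2)$. Eliminating the other components gives the fermionic part of $P_+$:

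$$\int\sum_{s=\uparrow,\downarrow}\Xi_s^\dagger\frac1{2i\partial_-}\Xi_s,\qquad\Xi_\uparrow=\mathsf q\,\xi_\uparrow+\mathcal M\xi_\downarrow,\qquad\Xi_\downarrow=\mathsf q^\dagger\xi_\downarrow-\mathcal M^\dagger\xi_\uparrow. \tag{5.1}$$

On minimal modes, (5.1) contains the following interactions.

- The helicity-preserving vertex $A\leftrightarrow BC$ is proportional to $m_A/k_A-m_B/k_B$, and vanishes.
- The helicity-flipping vertices are $-(y_0/2k_B)\big(\bar\ell\,A_\uparrow^\dagger CB_\downarrow+\ell\,A_\downarrow^\dagger CB_\uparrow\big)+\text{h.c.}$ Here $\ell=q_B-(k_B/k_A)q_A$ is the relative transverse momentum, written as a complex number.
- There is a repulsive contact term $(y_0^2/2k_A)\sum_s|CB_s|^2$, and a similar one between $A$ and $C$.

Consider the invariant subspace spanned by $A_\uparrow B_\uparrow$, $A_\downarrow B_\downarrow$ and $B_\downarrow B_\uparrow C$. It has $K=Q=1$. Neither the $AC$ contact term nor $|C|^4$ acts on it.

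Let $\Psi(q_1,q_2)$ now denote the three-particle amplitude, where $q_1,q_2$ are the momenta of $B_\downarrow,B_\uparrow$. The two-particle amplitudes are $a_1(q_2)$ and $a_2(q_1)$. Define

$$\beta=\frac{k_B}{k_A}=\frac34,\qquad\sigma=1-\beta^2=\frac7{16},\qquad\ell_1=q_1+\beta q_2,\qquad\ell_2=q_2+\beta q_1.$$

Subtract the rest energy from $P_+$ and multiply by $2k_Bk_C/k_A$. Call the result $H$. The three-particle kinetic energy is then

$$E=|q_1|^2+|q_2|^2+2\beta\,q_1\!\cdot q_2=|\ell_1|^2+\sigma|q_2|^2=|\ell_2|^2+\sigma|q_1|^2.$$

For the cutoff, take a smooth radial function $0\le f\le1$ of compact support, equal to one near the origin. Let $T_j$ multiply by $f(\ell_j)$ and integrate over $q_j$. Let $V_1$ and $V_2$ do the same with extra factors $\bar\ell_1$ and $\ell_2$. Absorbing signs into the $a_j$, we have

$$\langle H\rangle=\int E|\Psi|^2+\sum_{j=1,2}\Big[\int(\sigma|q|^2+\omega)|a_j|^2+2y\,\mathrm{Re}\langle a_j,V_j\Psi\rangle+u\|T_j\Psi\|^2\Big]. \tag{5.2}$$

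Here $y$ is a positive multiple of $y_0$, and $u$ is a positive multiple of $y_0^2$. We assume weak coupling, $1/u\ge1+4\pi^2$.

The constant $\omega$ is the counterterm for the kinetic mass of $A$, which on the light front is renormalized separately from the mass in the vertex. Reordering the quartic terms only shifts $\omega$ and adds a constant. We keep $A$ at threshold by setting $\omega=y^2\int f^2\,d^2\ell$.

We will prove the following statement, which implies (1.4).

*The negative spectrum of $H$ is discrete and contains infinitely many eigenvalues.*

Moroz and Nishida [13] predicted such a tower for nonrelativistic mixtures by a renormalization group argument. Gridnev [14] proved the original effect for three identical fermions. We give a direct proof for (5.2).

### 5.2 Eliminating the three-particle amplitude

For $\epsilon>0$, minimize $\langle H+\epsilon\rangle$ over $\Psi$ at fixed $a=(a_1,a_2)$. Define

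$$\mathcal G=\frac1{E+\epsilon},\qquad z=\sigma|q|^2+\epsilon,\qquad I(z)=\int\frac{f^2\,d^2\ell}{|\ell|^2+z}.$$

Completing the square and using the value of $\omega$ gives the minimum

$$\Gamma_\epsilon(a)=\sum_j\int z\big(1+y^2I(z)\big)|a_j|^2-2y^2\,\mathrm{Re}\langle a_2,V_2\mathcal GV_1^\dagger a_1\rangle+y^2\big\langle c,(u^{-1}+T\mathcal GT^\dagger)^{-1}c\big\rangle. \tag{5.3}$$

Here $T=(T_1,T_2)$ and $c=(c_1,c_2)$, with $c_1=T_1\mathcal GV_2^\dagger a_2$ and $c_2=T_2\mathcal GV_1^\dagger a_1$. The terms $T_j\mathcal GV_j^\dagger$ vanish because their integrands are odd in $\ell_j$.

The first term of (5.3) is at least $\epsilon\|a\|^2$. The second has a bounded kernel of compact support, so it is a compact perturbation. The third is nonnegative. Thus $\Gamma_\epsilon$ has only finitely many negative directions, and $H$ has only finitely many states below $-\epsilon$. This proves discreteness.

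We also need an upper bound on the third term. The diagonal blocks of $T\mathcal GT^\dagger$ equal $I(z)$. The off-diagonal kernel is at most $4/(|q_1|^2+|q_2|^2)$, whose operator norm is $4\pi^2$ by Hilbert's inequality. At weak coupling, therefore,

$$\big\langle c,(u^{-1}+T\mathcal GT^\dagger)^{-1}c\big\rangle\le\sum_j\int\frac{|c_j|^2}{1+I(z)}. \tag{5.4}$$

### 5.3 The tower

Let $t=-\log|q|$, in units of the cutoff. Take

$$a_1=-\frac{v'(t)}{|q|^2},\qquad a_2=\frac{q^2}{|q|^4}\,w(t),\qquad v(t)=v_0(t/t_0),\qquad w=\frac{\beta v}{\sigma t}. \tag{5.5}$$

Here $q^2$ is the square of the complex number $q$, and $v_0$ is real, smooth and compactly supported in $(0,\infty)$. These amplitudes vanish near $q=0$, so we may let $\epsilon\to0$ in the first two terms of (5.3) and on the right side of (5.4). We then take $t_0$ large. Note that $\int(v'^2+w^2)\,dt=O(1/t_0)$.

At $\epsilon=0$, the kernels of $V_2\mathcal GV_1^\dagger$, $T_2\mathcal GV_1^\dagger$ and $T_1\mathcal GV_2^\dagger$ are $f(\ell_1)f(\ell_2)$ times

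$$\frac{\ell_1\ell_2}{E},\qquad\frac{\ell_1}{E},\qquad\frac{\bar\ell_2}{E}.$$

Let $q$ be the external momentum and $q'$ the integrated one. Split each integral at $|q'|=|q|$, and replace the smaller momentum by zero in the kernel. Apart from the smooth cutoff, the kernels are homogeneous and smooth away from the origin. The error is therefore at most a constant times the ratio of the smaller to the larger momentum, with an extra factor $1/|q|$ for the last two kernels.

After this replacement, the region $|q'|>|q|$ contributes nothing. The three kernels there depend on the angle $\phi$ of $q'$ as $e^{2i\phi}$, $e^{i\phi}$ and $e^{-i\phi}$, while the amplitudes they act on go as $1$, $1$ and $e^{2i\phi}$.

In the region $|q'|<|q|$, the integral of $a_1$ is $2\pi v(t)$ and that of $a_2$ is zero. For large $t_0$, the cutoff factors equal one on the support of $v$. Hence

$$V_2\mathcal GV_1^\dagger a_1=2\pi\beta\,\frac{q^2}{|q|^2}\,v+O(r),\qquad c_2=2\pi\frac{q}{|q|^2}\,v+O\Big(\frac r{|q|}\Big),\qquad c_1=O\Big(\frac r{|q|}\Big), \tag{5.6}$$

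where

$$r(t)=\int e^{-|t-t'|}\big(|v'(t')|+|w(t')|\big)\,dt'.$$

Young's inequality gives $\int r^2\,dt=O(1/t_0)$. By Cauchy–Schwarz, the errors in (5.6) thus contribute $o(1)$ to (5.3) and (5.4).

Finally, $I(\sigma|q|^2)=2\pi t+O(1)$ for large $t$. Collecting the three terms, we obtain

$$\limsup_{\epsilon\to0}\frac{\Gamma_\epsilon(a)}{(2\pi y)^2}\le\int dt\Big[\sigma t\,(v'^2+w^2)-2\beta wv+\frac{v^2}t\Big]+o(1).$$

Insert $w$ from (5.5) and set $\tau=\log t$. Since $\beta^2/\sigma=9/7$, the integral becomes

$$\int d\tau\Big[\frac7{16}\Big(\frac{dv}{d\tau}\Big)^2-\frac27\,v^2\Big]. \tag{5.7}$$

This is independent of $t_0$. For any $N$, it is negative definite on some $N$-dimensional space of functions $v_0$ that vary slowly in $\tau$. The errors are uniform on that space. Taking $t_0$ large and then $\epsilon$ small, we obtain $N$ eigenvalues of $H$ below $-\epsilon$. This proves (1.4).

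As a check, the ratio of the coefficients in (5.7) is $32/49$. This equals the square of the exponent in Eq. (14) of [13] at mass ratio three.

## 6. Discussion

### 6.1 Validity

All our statements concern DLCQ Hamiltonians at a finite transverse cutoff. The towers are infrared effects, and the cutoff does not enter the coefficients in (3.9) and (5.7).

Secs. 3 and 4 rely on the canonical treatment of zero modes and the ordering of Sec. 2.2. Their conclusions need not hold if zero modes are discarded. Nor do the proofs apply when the null circle is defined as a limit of spacelike circles, where zero modes become strongly coupled [11].

Sec. 5 has no zero modes to treat, and its ordering affects only mass counterterms. It does, however, use twisted boundary conditions and tuned masses. We have not constructed a counterexample with periodic fields and discarded zero modes. In Sec. 4.2 we have not included spin.

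It is easy to see why numerical spectra showed no sign of a violation. Suppose a calculation keeps $n$ one-particle states for each longitudinal momentum. Counting ordered sequences of quanta bounds the dimension of the $K$th sector by $n(n+1)^{K-1}$. So (1.1) holds automatically, whatever the Hamiltonian, unless $n+1>e^{2\pi^2}$. No smaller basis can test the conjecture.

### 6.2 Implications and open questions

Several natural repairs of (1.1) are now excluded. Changing the constant $2\pi^2$, or using a faster growing function of $K$, cannot accommodate an infinite count. Omitting small $K$ does not help, by (1.2). Imposing a mass gap does not help, by Secs. 4 and 5. An upper limit on the invariant mass also fails once it reaches the breakup threshold.

Our states evade the bound by spreading in the transverse plane. The null circle limits their extent in one direction only, and the other two leave room for unboundedly many discrete states. A restriction on transverse size would remove these towers, but it would restore the second macroscopic parameter that the DLCQ formulation was designed to eliminate.

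None of this contradicts the relative entropy bounds [4–7], and we make no claim about the Bekenstein bound in uncompactified space. One version of (1.1) also remains open: it may hold for a fixed massive theory once $K$ is large enough. Sec. 4.1 shows that the required value of $K$ cannot be determined by the number of fields.
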